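\documentclass[a4paper,11pt]{article}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,dsfont}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Example}[theorem]{Example}

\newcommand{\PP}{\mathds{P}}
\newcommand{\EE}{\mathds{E}}
\newcommand{\RR}{\mathds{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\bm{1}}
\newcommand{\al}{{\bm{\alpha}}}
\newcommand{\brho}{{\bm{\rho}}}
\newcommand{\bpi}{{\bm{\pi}}}
\newcommand{\bA}{\bm{A}}
\newcommand{\ba}{\bm{a}}
\newcommand{\by}{{\bm{y}}}
\newcommand{\bg}{\bm{g}}
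\newcommand{\bh}{\bm{h}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{RAP-modulated Fluid Queues:\\ Stability, Limit Laws and the Rate of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long-run behaviour of a fluid queue modulated by the orbit process of a rational arrival process (RAP). Bean, Nguyen, Nielsen and Peralta computed its stationary distribution assuming positive recurrence and the simplicity of a certain eigenvalue. We remove both assumptions: the content always has a limit law, possibly with mass at infinity, given by one matrix-exponential formula. The queue is stable if and only if finitely many explicit drifts are negative, and we then find the exact exponential rate of convergence in total variation. After a reduction that leaves the queue unchanged, we prove that queue and orbit converge jointly in law, classify their stationary distributions, and identify the first-return matrix with an invariant subspace, in critical and reducible cases too.
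\end{abstract}

\section{Introduction}

A \emph{fluid queue} is a buffer whose content $Q_t$ changes at a rate set by a background process, and is held at zero when it would otherwise become negative. In the classical model the background is an irreducible Markov jump process with finitely many states. The queue is then stable exactly when the mean rate is negative, and its stationary distribution is matrix-exponential, with parameters obtained from a solution $\Psi$ of a Riccati equation \cite{Rogers,Asmussen}.

A \emph{rational arrival process} (RAP) keeps the matrix formulae of a Markovian point process and drops the sign constraints on the matrices. Asmussen and Bladt \cite{AB} realised it through a piecewise-deterministic Markov process $\{\bA_t\}$ on a set of row vectors, called the \emph{orbit process}. A RAP need not have a Markovian representation, even when all its densities are positive \cite{Peralta}.

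Bean, Nguyen, Nielsen and Peralta \cite{BNNP} took an orbit process as the background of a fluid queue. They obtained the first-passage matrices and, in their Theorems~4.11 and~5.6, the stationary distribution.\footnote{Numbering refers to the January 2021 arXiv version of \cite{BNNP}.} The latter rests on two hypotheses: that the queue is positive recurrent (their Condition~4.6), and that $0$ is a simple eigenvalue of a matrix $U$ built from $\Psi$ (their Condition~4.7). The existence of the limits involved is presupposed, and only the mean of the orbit is described. The model has since been applied to scale functions in \cite{AP}, where it is noted that parts of the classical theory are still missing. Vladu and Rantzer \cite{VR} solve Riccati equations that preserve a general cone, but need a coefficient matrix with spectrum in the open left half-plane. For a fluid queue this corresponds to killing.

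In this paper we assume nothing beyond the definition of the model. We show that, from every initial state $\al$ of the orbit and every initial content,
\begin{equation}\label{eq:intro}
\lim_{t\to\infty}\PP_\al(Q_t>x)=\al\Pi\Lambda e^{Kx}B\one,\qquad x\ge0 .
\end{equation}
Here $\Pi$ is the ergodic projection of the matrix of parameters, $\Lambda$ selects the positive rates, and $K$ and $B$ are explicit in $\Psi$. There is no eigenvector to choose and no normalising constant, and the formula holds whether or not the queue is stable (Theorem~\ref{th:limit}). We give a necessary and sufficient drift criterion for stability (Theorem~\ref{th:stable}) and the exact exponential rate of convergence (Theorem~\ref{th:rate}).

Two further results concern \emph{reduced} processes, in which distinct orbit values predict distinct futures. Every process can be reduced without changing its queue. For reduced processes we prove that the full law of $(Q_t,\bA_t)$ converges and we classify the stationary laws (Theorem~\ref{th:joint}). We also characterise $\Psi$ spectrally, whatever the drifts (Theorem~\ref{th:spectral}).

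Our starting point is that the law of the process is linear in $\al$, which forces the tail $\sigma$-field to be finite. This fact takes the place of the classification of states of a Markov chain. Related ergodic theory for finite-dimensional sources in discrete time is in \cite{FS,SJ}. Several other ideas are borrowed. The reduction is the observability step of minimal realisation \cite{BT}. That observability makes a filter forget its initial value goes back to \cite{BD,vH}; see also \cite{CvH}. We make the forgetting exponential by adapting an exterior-square argument of Benoist, Fraas, Pautrat and Pellegrini \cite{BFPP}. We use the backward construction of Loynes \cite{Loynes}, and the link between convergence rates and emptying times is modelled on \cite{LMT}. For Markovian modulation, spectral descriptions of $\Psi$ are in \cite{Guo,DIKM}.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:orbit} treats the long-run behaviour of the orbit, Section~\ref{sec:passage} first passages, and Section~\ref{sec:queue} the queue. Section~\ref{sec:examples} shows by two examples that the modes of convergence in our results cannot be strengthened.

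\section{RAP-modulated fluid process}\label{sec:model}

\subsection{Definition}

Let $\cJ$ be a finite set of \emph{regimes}. Regime $j$ has a rate $\nu_j\in\RR$ and its own block of coordinates of $\RR^m$, and $I_j$ is the diagonal projection onto that block. Put $N=\sum_j\nu_jI_j$ and $\bar\nu=\max_j|\nu_j|$. We split $\cJ$ into $\cJ_+,\cJ_-,\cJ_0$ by the sign of the rate, the first two sets being nonempty. Subscripts $+,-,0$ denote the corresponding blocks of vectors and matrices.

The remaining parameters are a real $m\times m$ matrix $T$ with $T\one=\bm0$ and sets $\fZ_j$ of row vectors. Write $\Gamma=\sum_jI_jTI_j$ and $\fZ=\bigcup_j\fZ_j$.

\begin{Condition}\label{c:valid}
Each $\fZ_j$ is bounded and spans the $j$th block. If $\ba\in\fZ_j$, then $\ba\one=1$, the vector $\ba e^{\Gamma t}$ is a positive multiple of a point of $\fZ_j$ for $t\ge0$, and $\ba TI_i$ is a nonnegative multiple of a point of $\fZ_i$ for $i\ne j$.
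\end{Condition}

Between jumps the \emph{orbit process} $\{\bA_t\}$ follows the flow $\ba\mapsto\ba e^{\Gamma t}/\ba e^{\Gamma t}\one$. From $\ba\in\fZ_j$ it jumps to $\ba TI_i/\ba TI_i\one$ at rate $\ba TI_i\one$, for each $i\ne j$. The jump rates are bounded and the process is strong Markov \cite{Davis}. Let $J_t$ be the regime of $\bA_t$.

\begin{Condition}\label{c:zero}
From every initial point, $\{J_t\}$ almost surely visits $\cJ_+\cup\cJ_-$.
\end{Condition}

The \emph{level process}, and the \emph{queue} with initial content $q\ge0$, are
\[
R_t=\int_0^t\nu_{J_u}\,\dd u,\qquad Q^q_t=R_t+\max\Big\{q,\,-\min_{u\le t}R_u\Big\}.
\]
This is the general model of \cite[Section~3]{BNNP}, with the pairs $(k,i)$ used there as regimes and with the matrices $C^k$, $D^{k\ell}$ used there as the blocks of $T$. Conditions~\ref{c:valid} and~\ref{c:zero} belong to its definition and are in force throughout. We do not require the nonzero rates to be $\pm1$.

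A matrix is \emph{Hurwitz} if all its eigenvalues have negative real part. The letter $c$ denotes finite positive constants that may change from line to line. We write $\EE[X;S]$ for $\EE[X\mathds 1_S]$.

\subsection{Preliminaries}

Let $\fB$ be the closed convex hull of $\fZ$, and let $\cC=[0,\infty)\fB$. This closed convex cone has nonempty interior, and
\begin{equation}\label{eq:cone}
|\by|\le c\,\by\one\qquad(\by\in\cC).
\end{equation}
It is mapped into itself by $I_j$, $e^{\Gamma t}$ and $I_jTI_i$ ($i\neq j$). We may therefore replace each $\fZ_j$ by its closed convex hull, and we do so. For $\al\in\fB$, let $\PP_\al$ be the law of $\{J_t\}$ when $\bA_0=\al I_j/\al I_j\one$ with probability $\al I_j\one$.

We work on the space $\Omega$ of regime paths, with its natural filtration $\{\cF_t\}$, $\sigma$-field $\cF$ and shifts $\theta_t$. For a path that visits $j_0,\dots,j_n$ during $[0,t]$ and jumps at times $t_1<\dots<t_n$, put
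\[
M_t=I_{j_0}e^{\Gamma t_1}\,TI_{j_1}e^{\Gamma(t_2-t_1)}\cdots TI_{j_n}e^{\Gamma(t-t_n)} .
\]
Then $\cC M_t\subset\cC$ and $M_{t+u}=M_t\,(M_u\circ\theta_t)$. Let $\lambda_t$ be counting measure on the sequences of regimes times Lebesgue measure on the jump times. Multiplying survival probabilities and jump rates along the path shows that
\begin{equation}\label{eq:density}
\PP_\al|_{\cF_t}=\al M_t\one\,\dd\lambda_t,\qquad
\bA_t=\bA^\al_t:=\frac{\al M_t}{\al M_t\one}\quad\PP_\al\text{-a.s.}
\end{equation}
Where the denominator vanishes, we let $\bA_t^\al$ be a fixed point of $\fZ$. By linearity of \eqref{eq:density}, Condition~\ref{c:zero} holds for the enlarged state space.

Fix $\brho\in\fB$ in the interior of $\cC$, and write $\PP=\PP_\brho$. There is $c$ with $c\brho-\al\in\cC$ for all $\al\in\fB$. Since $\fB$ spans $\RR^m$, \eqref{eq:cone} gives $\|M_t\|\le c\,\brho M_t\one$. Thus the matrices $\hM_t=M_t/\brho M_t\one$, with $0/0=0$, are uniformly bounded.

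\begin{Lemma}\label{l:linear}
\begin{enumerate}[(a)]
\item The map $\al\mapsto\PP_\al$ extends linearly to signed measures $\PP_\by$, $\by\in\RR^m$. Each has a bounded density $Z^\by$ with respect to $\PP$, and $Z_t^\by:=\EE[Z^\by\mid\cF_t]=\by\hM_t\one$. Moreover, $\PP_\al\le c\,\PP$ for all $\al\in\fB$.
\item If $\tau$ is a stopping time and $X$ is $\cF_\tau$-measurable and $\PP$-integrable, then
\[
\EE_\al[X\bA_\tau;\tau<\infty]=\al\,\EE[X\hM_\tau;\tau<\infty].
\]
\item For complex $z$, $\EE_\al[e^{zR_t}\bA_t]=\al e^{(T+zN)t}$. Also, $\PP_\by\circ\theta_t^{-1}=\PP_{\by e^{Tt}}$.
\item The matrix $T_{00}$ is Hurwitz.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{eq:density}, $\al\hM_t\one$ is the density process of $\PP_\al$ with respect to $\PP$. It is a bounded martingale and is linear in $\al$, which gives (a). Part (b) follows from $Z^\al_\tau\bA_\tau^\al=\al\hM_\tau$.

Sorted by the number of jumps, $\int e^{zR_t}M_t\,\dd\lambda_t$ is the perturbation series for the exponential of $(\Gamma+zN)+(T-\Gamma)$. This gives the first claim in (c), and the second follows by the Markov property and (a). The same series over the paths that stay in $\cJ_0$ sums to $e^{T_{00}t}$. It tends to $0$ by Condition~\ref{c:zero}, proving (d).
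\end{proof}

By (a), a statement that holds $\PP$-a.s.\ holds $\PP_\al$-a.s.\ for every $\al$. By (c), $e^{Tt}$ maps $\fB$ into $\fB$ and so is bounded. Hence
\[
\Pi=\lim_{t\to\infty}\frac1t\int_0^te^{Tu}\,\dd u
\]
exists. It is the spectral projection of $T$ at $0$, and it maps $\fB$ into $\fB$.

\subsection{Reduced processes}

\begin{definition}
Let $\cV$ be the smallest space of column vectors that contains $\one$ and is invariant under $T$ and all $I_j$. The process is \emph{reduced} if $\cV=\RR^m$.
\end{definition}

A classical fluid model, with one coordinate for each regime, is always reduced.

\begin{Lemma}\label{l:V}
A column vector $\bg$ lies in $\cV$ if and only if there is a bounded random variable $X$ on $\Omega$ with $\EE_\by X=\by\bg$ for all $\by$.
\end{Lemma}

\begin{proof}
The vectors so represented form a subspace whose annihilator is $\{\by:\PP_\by=0\}$. Now $\by M_t\one$ is analytic in the holding times. So $\PP_\by=0$ if and only if $\by$ annihilates all the vectors $I_{j_0}\Gamma^{k_0}TI_{j_1}\Gamma^{k_1}\cdots TI_{j_n}\Gamma^{k_n}\one$ with consecutive regimes distinct. These span $\cV$, because $T=\Gamma+\sum_{i\ne j}I_jTI_i$.
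\end{proof}

To reduce a process, choose a block-diagonal matrix $V$ whose columns form a basis of $\cV$ and satisfy $V\one=\one$. Define $\overline T$ by $TV=V\overline T$. Then $M_tV=V\overline M_t$, where $\overline M_t$ is built from $\overline T$. Hence $\{\bA_tV\}$ is a reduced orbit process with parameters $\overline T$ and $\fZ_jV$. It has the same regimes, level and queue as $\{\bA_t\}$.

\section{Long-run behaviour of the orbit process}\label{sec:orbit}

Let $\mathcal T=\bigcap_t\theta_t^{-1}\cF$ be the tail $\sigma$-field of the regime process.

\begin{theorem}\label{th:classes}
There is a partition of $\Omega$ into $r\le m$ tail events $\Omega_1,\dots,\Omega_r$ of positive $\PP$-probability, called \emph{classes}, with the following properties. Define $\bh_i\in\cV$ by $\al\bh_i=\PP_\al(\Omega_i)$.
\begin{enumerate}[(a)]
\item Every tail event is a.s.\ a union of classes, and $\theta_t^{-1}\Omega_i=\Omega_i$ a.s.
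\item There are $\bpi_i\in\fB$ with $\bpi_iT=\bm0$ and $\bpi_i\bh_l=\delta_{il}$ such that
\[
\lim_{t\to\infty}e^{Tt}\bg=\Pi\bg=\sum_i\bh_i\bpi_i\bg\qquad(\bg\in\cV).
\]
Thus the $\bh_i$ form a basis of $\cV\cap\ker T$, and the nonzero eigenvalues of $T$ on $\cV$ have negative real part.
\item Each $\PP_{\bpi_i}$ is stationary and ergodic. On $\Omega_i$ we have $R_t/t\to\mu_i:=\bpi_iN\one$ a.s. Furthermore, $\Pi N\bh_i=\mu_i\bh_i$.
\end{enumerate}
\end{theorem}

The \emph{drifts} $\mu_i$ are therefore the eigenvalues of $\Pi N$ on $\cV\cap\ker T$, and can be computed from the parameters.

\begin{proof}
(a) Let $S_1,\dots,S_n$ be disjoint tail events of positive probability. By the Markov property and linearity, $\PP(S_l\mid\cF_t)=\bA_t\bg_{l,t}$ for deterministic vectors $\bg_{l,t}$. This converges a.s.\ to the indicator of $S_l$ as $t\to\infty$ through the integers. Choose $\omega_i\in S_i$ at which all $n$ convergences hold. The matrices $(\bA_t(\omega_i)\bg_{l,t})_{i,l}$ have rank at most $m$ and tend to the $n\times n$ identity. Hence $n\le m$. A family with $n$ maximal consists of atoms of $\mathcal T$ and covers $\Omega$ up to a null set. This gives the classes.

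The invertible matrix $e^{Tt}$ maps $\cC$ into $\cC$, so $\brho e^{Tt}$ is interior to $\cC$. Consequently $\PP\circ\theta_t^{-1}=\PP_{\brho e^{Tt}}$ is equivalent to $\PP$. The $r$ disjoint tail events $\theta_t^{-1}\Omega_i$ therefore have positive probability, and are a.s.\ the classes permuted by some $\sigma_t$. Since $\sigma_{t+u}=\sigma_t\sigma_u$, the permutation $\sigma_t=(\sigma_{t/r!})^{r!}$ is the identity.

(b) Part (a) gives $e^{Tt}\bh_l=\bh_l$ and $\bA_t\bh_l=\PP(\Omega_l\mid\cF_t)\to\mathds 1_{\Omega_l}$. A limit point $\ba_i\in\fB$ of $\bA_t$ along a typical path in $\Omega_i$ thus has $\ba_i\bh_l=\delta_{il}$. Put $\bpi_i=\ba_i\Pi$.

If $\by\bh_l=0$ for all $l$, then $\EE[Z^\by\mid\mathcal T]=0$. Reverse martingale convergence then gives
\[
\|\PP_{\by e^{Tt}}\|_{\TV}=\EE\big|\EE[Z^\by\mid\theta_t^{-1}\cF]\big|\to0 .
\]
Apply this to $\by=\al-\sum_i(\al\bh_i)\bpi_i$ and use Lemma~\ref{l:V}.

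(c) The law $\PP_{\bpi_i}$ is stationary by Lemma~\ref{l:linear}(c). It is carried by the atom $\Omega_i$, so it is ergodic. By the ergodic theorem the tail event $\Omega_i\cap\{R_t/t\to\mu_i\}$ has $\PP_{\bpi_i}$-probability one. It is therefore not $\PP$-null, and so equals $\Omega_i$ a.s. Finally, $N\bh_i\in\cV$ and $\bpi_lN\bh_i=\EE_{\bpi_l}[\nu_{J_0};\Omega_i]=\mu_i\delta_{il}$, so (b) gives the last claim.
\end{proof}

\begin{Lemma}\label{l:dichotomy}
Almost surely on $\Omega_i$, $R_t\to\infty$ if $\mu_i>0$, and $\liminf_t R_t=-\infty$ if $\mu_i\le0$.
\end{Lemma}

\begin{proof}
Only $\mu_i=0$ needs proof. By a lemma of Kesten \cite{Kesten}, the partial sums $S_n$ of a stationary sequence satisfy $\liminf S_n/n>0$ a.s.\ on $\{S_n\to\infty\}$. So the tail event $\Omega_i\cap\{R_t\to\infty\}$ is $\PP_{\bpi_i}$-null, and hence $\PP$-null. It remains to exclude a finite lower limit.

From any point in a regime of nonzero rate, the level moves by $2$ before the next jump with probability bounded away from zero. By the conditional Borel--Cantelli lemma, the following hold a.s.
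\begin{enumerate}[(1)]
\item For each integer $n$: if $J_t\in\cJ_-$ and $R_t\le n+1$ at arbitrarily large times, then $\liminf R_t\le n-1$.
\item If $J_t\in\cJ_+$ at arbitrarily large times, then $R_t$ has no finite limit.
\end{enumerate}
Suppose $\liminf R_t\in[n,n+1)$. By (1), after some time the level never decreases while at or below $n+1$. It is below $n+1$ at arbitrarily large times, so it is eventually nondecreasing and bounded. By (2), the regime eventually stays in $\cJ_0$. This has probability zero by Condition~\ref{c:zero}.
\end{proof}

Next we show that a reduced orbit can be recovered from the recent past of the regimes.

\begin{Lemma}\label{l:forget}
If the process is reduced, there is $\varepsilon>0$ such that
\[
\EE_\al\big|\bA_{u+t}-\bA^\brho_t\circ\theta_u\big|\le c\,e^{-\varepsilon t}\qquad(\al\in\fB,\ u,t\ge0).
\]
\end{Lemma}

\begin{proof}
By the Markov property we may take $u=0$. Put $\Delta_t=\hM_t-(\hM_t\one)(\brho\hM_t)$. Changing measure gives $\EE_\al|\bA_t^\al-\bA_t^\brho|=\EE|\al\Delta_t|$.

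Let $\bg$ be any column vector, and let $X$ represent it as in Lemma~\ref{l:V}. The Markov property and linearity give $\EE[Z^\by\,(X\circ\theta_t)\mid\cF_t]=\by\hM_t\bg$. Subtracting $Z_t^\by$ times the same identity for $\brho$, we get
\[
\by\Delta_t\bg=\EE\big[(Z^\by-Z_t^\by)(X\circ\theta_t)\mid\cF_t\big].
\]
Since $Z^\by_t\to Z^\by$ in $L^1$, it follows that $\EE\|\Delta_t\|\to0$.

Let $\wedge^2M$ be the exterior square of $M$, whose operator norm is the product of the two largest singular values of $M$. Define
\[
\varphi(t)=\int\|\wedge^2M_t\|^{1/2}\,\dd\lambda_t=\EE\|\wedge^2\hM_t\|^{1/2}.
\]
The function $\varphi$ is bounded. As $\hM_t-\Delta_t$ has rank at most one, $\|\wedge^2\hM_t\|\le c\|\Delta_t\|$, and so $\varphi(t)\to0$. Splitting a path at time $t$ identifies $\lambda_{t+u}$ with a restriction of $\lambda_t\otimes\lambda_u$, whence $\varphi(t+u)\le\varphi(t)\varphi(u)$. Thus $\varphi(t)\le ce^{-\varepsilon t}$.

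Finally, $\al\Delta_t=(\brho\hM_t\one)\al\hM_t-(\al\hM_t\one)\brho\hM_t$ is, up to sign, the contraction of $\al\hM_t\wedge\brho\hM_t$ with $\one$. Hence $|\al\Delta_t|\le c\|\wedge^2\hM_t\|\le c\|\wedge^2\hM_t\|^{1/2}$.
\end{proof}

\section{First passages}\label{sec:passage}

\subsection{The first-passage matrices}

For $x\ge0$ let $\tau_x=\inf\{t\ge0:R_t<-x\}$. When $\tau_x$ is finite, $J_{\tau_x}\in\cJ_-$ and $\tau_{x+y}=\tau_x+\tau_y\circ\theta_{\tau_x}$. Put
\[
\beta=\sup\{b\ge0:\EE e^{b\tau_1}<\infty\},
\]
with $\beta=0$ if $\PP(\tau_1=\infty)>0$. By the strong Markov property and $\PP_\al\le c\,\PP$, replacing $\tau_1$ by any $\tau_x$ with $x>0$ does not change $\beta$.

Let $s\ge0$ or $s>-\beta$. By Lemma~\ref{l:linear}(b) there is a matrix $W(s)$ with
\[
\al W(s)=\EE_\al\big[e^{-s\tau_0}(\bA_{\tau_0})_-;\tau_0<\infty\big].
\]
It is continuous in $s$. Its block of rows $W_-(s)$ is the identity, and we put $\Psi(s)=W_+(s)$. An omitted argument means $s=0$. In particular, $\Psi$ is the first-return matrix of \cite{BNNP}. The next lemma extends first-passage formulae of that paper, and we include a short proof.

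\begin{Lemma}\label{l:WU}
There is a matrix $U(s)$ such that
\begin{gather}
\EE_\al\big[e^{-s\tau_x}(\bA_{\tau_x})_-;\tau_x<\infty\big]=\al W(s)e^{U(s)x},\label{eq:U}\\
(T-sI)W(s)+NW(s)U(s)=0.\label{eq:WU}
\end{gather}
\end{Lemma}

\begin{proof}
For $\al$ supported on the negative blocks, write the left side of \eqref{eq:U} as $\al_-G(x)$. The strong Markov property gives $G(x+y)=G(x)G(y)$, and dominated convergence gives $G(x)\to I$ as $x\downarrow0$. So $G(x)=e^{U(s)x}$, and conditioning at $\tau_0$ proves \eqref{eq:U}.

Take $x>\bar\nu$ and condition at a time $t\le1$. After cancelling $e^{U(s)x}$ we obtain
\[
\al W(s)=e^{-st}\,\EE_\al\big[\bA_tW(s)e^{U(s)R_t}\big].
\]
Now $\EE_\al\bA_t=\al e^{Tt}$, $\EE_\al[R_t\bA_t]=t\al N+O(t^2)$ and $R_t^2=O(t^2)$. The terms of order $t$ give \eqref{eq:WU}.
\end{proof}

For $s\ge0$ and $k,l\in\{+,-\}$ with $k\ne l$, define the censored and rescaled matrices
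\begin{align*}
C^k(s)&=|N_k|^{-1}\big(T_{kk}-sI+T_{k0}(sI-T_{00})^{-1}T_{0k}\big),\\
D^{kl}(s)&=|N_k|^{-1}\big(T_{kl}+T_{k0}(sI-T_{00})^{-1}T_{0l}\big).
\end{align*}
Here $|N_k|$ is the diagonal matrix of absolute rates. Eliminating $W_0(s)$ from \eqref{eq:WU} gives, at each $s\ge0$,
\begin{equation}\label{eq:riccati}
U=C^-+D^{-+}\Psi,\qquad C^+\Psi+\Psi C^-+\Psi D^{-+}\Psi+D^{+-}=0 .
\end{equation}
Again at each $s\ge0$, put
\[
K=C^++\Psi D^{-+},\qquad H=\begin{pmatrix}-C^+&-D^{+-}\\D^{-+}&C^-\end{pmatrix}.
\]
Then \eqref{eq:riccati} says that
\begin{equation}\label{eq:similar}
H\begin{pmatrix}I&\Psi\\0&I\end{pmatrix}=\begin{pmatrix}I&\Psi\\0&I\end{pmatrix}\begin{pmatrix}-K&0\\D^{-+}&U\end{pmatrix}.
\end{equation}
Taking a Schur complement shows that $z$ is an eigenvalue of $H(s)$ if and only if $T-sI+zN$ is singular.

Finally, define $\Lambda$ by $\by\Lambda=\by_+N_+$, and let $B(s)=(B_+,B_-,B_0)$ have the blocks of columns
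\[
B_+=N_+^{-1},\qquad B_-=\Psi(s)|N_-|^{-1},\qquad B_0=(B_+T_{+0}+B_-T_{-0})(sI-T_{00})^{-1}.
\]
These matrices give the transient law of the queue.

\begin{Proposition}\label{p:transient}
For $s>0$, the matrices $U(s)$ and $K(s)$ are Hurwitz, and for $x\ge0$
\[
\int_0^\infty e^{-st}\,\EE_\al[\bA_t;Q^0_t>x]\,\dd t=\al(sI-T)^{-1}\Lambda e^{K(s)x}B(s).
\]
\end{Proposition}

\begin{proof}
Since $\tau_x\ge x/\bar\nu$, \eqref{eq:U} shows that $U(s)$ is Hurwitz. Denote the integral by $F(x)$. It is bounded and right-continuous, and tends to $\bm0$ at infinity.

Let $\phi$ be smooth with compact support in $(0,\infty)$, and let $\Phi(x)=\int_0^x\phi$. The process $\Phi(Q_t^0)$ has derivative $\nu_{J_t}\phi(Q^0_t)$ a.e. By Lemma~\ref{l:linear}(c), $\bA_t-\int_0^t\bA_uT\,\dd u$ is a martingale. Integrating $e^{-st}\Phi(Q_t^0)\bA_t$ by parts and using $\nu_{J_t}\bA_t=\bA_tN$, we get
\[
\int_0^\infty e^{-st}\,\EE_\al\big[\Phi(Q^0_t)\bA_t(T-sI)+\phi(Q^0_t)\bA_tN\big]\dd t=\bm0 .
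\]
That is, in the sense of distributions on $(0,\infty)$,
\begin{equation}\label{eq:ode}
F'N=F(T-sI).
\end{equation}
In particular $FN$ is absolutely continuous.

By \eqref{eq:WU}, the function $g=FNW(s)$ satisfies $g'=-gU(s)$. Hence $g(0)=g(x)e^{U(s)x}\to\bm0$, and $g$ vanishes identically. This means $F_-|N_-|=F_+N_+\Psi(s)$. Together with the zero-rate block of \eqref{eq:ode}, it gives $F=F\Lambda B(s)$. The positive block of \eqref{eq:ode} now reads $(F\Lambda)'=F\Lambda K(s)$.

We have $Q_t^0>0$ at all but countably many of the times at which $J_t\in\cJ_+$. So $F(0)\Lambda=\al(sI-T)^{-1}\Lambda$, and the formula follows. Since $F(x)\Lambda\to\bm0$ for all $\al$, and $(sI-T)^{-1}\Lambda$ has full column rank, $K(s)$ is Hurwitz.
\end{proof}

Letting $s\downarrow0$, we see that the spectra of $U$ and $K$ lie in the closed left half-plane.

\subsection{Spectral characterisation of $\Psi$}

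Let $\mathcal E$ be the invariant subspace of $H$ that belongs to its eigenvalues with negative real part. Write $\bh_i^\pm$ for $\bh_i$ with its zero-rate block deleted.

\begin{theorem}\label{th:spectral}
Let the process be reduced. Then $H$ has no nonzero eigenvalue on the imaginary axis, and $\Psi$ is the unique matrix for which the columns of $\binom{\Psi}{I}$ span
\[
\mathcal E\oplus\operatorname{span}\{\bh_i^\pm:\mu_i\le0\}.
\]
The multiplicity of $0$ as an eigenvalue of $U$ is the number of classes with $\mu_i\le0$.
\end{theorem}

\begin{proof}
Suppose $(T+\ii\omega N)\bh=\bm0$ with $\bh\ne\bm0$ and $\omega\ne0$ real. Then $e^{\ii\omega R_t}\bA_t\bh$ is a bounded martingale under every $\PP_\al$. Let $X$ be the $\PP$-a.s.\ limit of $e^{\ii\omega R_t}\bA^\brho_t\bh$.

Lemma~\ref{l:forget} has two consequences. First, $\EE_\al X=\al\bh$ for all $\al$, so $X$ is not a.s.\ zero. Second, $X=e^{\ii\omega R_u}(X\circ\theta_u)$ a.s.\ for each $u$. For $n\ge1$ define $\bg_n$ by $\al\bg_n=\EE_\al X^n$. Then
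\[
\EE_\al[X^n\mid\cF_u]=e^{\ii n\omega R_u}\bA_u\bg_n .
\]
Letting $u\to\infty$ shows that $\bg_n\ne\bm0$. Taking expectations gives $\bg_n=e^{(T+\ii n\omega N)u}\bg_n$ for all $u$. So every $\ii n\omega$ is an eigenvalue of the finite matrix $H$, a contradiction.

By \eqref{eq:similar}, $H$ acts as $U$ on the column space of $\binom\Psi I$. This space contains $\mathcal E$, because $-K$ has no eigenvalue with negative real part. By \eqref{eq:U}, $e^{Ux}$ is bounded, so $U$ has no nontrivial Jordan block at $0$. The column space is therefore $\mathcal E\oplus\binom\Psi I\ker U$. It remains to show that
\[
W\ker U=\operatorname{span}\{\bh_i:\mu_i\le0\}.
\]

If $U\bv=\bm0$, then $TW\bv=\bm0$ by \eqref{eq:WU}, so $W\bv=\sum_i(\bpi_iW\bv)\bh_i$. When $\mu_i>0$,
\[
|\bpi_iW\bv|=|\bpi_iWe^{Ux}\bv|\le c\,\PP_{\bpi_i}(\tau_x<\infty)\to0\qquad(x\to\infty).
\]
Conversely, let $\mu_i\le0$. By Lemma~\ref{l:dichotomy}, $\tau_0<\infty$ a.s.\ on $\Omega_i$. Therefore $\al\bh_i=\EE_\al[\bA_{\tau_0}\bh_i;\tau_0<\infty]$, that is, $\bh_i=W\bv$ with $\bv=(\bh_i)_-$. Then $NWU\bv=-T\bh_i=\bm0$, and the negative block of this identity gives $U\bv=\bm0$.
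\end{proof}

Thus $\Psi$ can be found from invariant subspaces of explicit matrices, as in the classical model, as well as by the iteration of \cite[Corollary~4.2]{BNNP}. For a stable reduced queue, the eigenvalue hypothesis of \cite{BNNP} says precisely that $r=1$.

\section{Limiting behaviour of the queue}\label{sec:queue}

\subsection{The limit law}

We have $Q_t^q=Q^0_t$ for $t\ge\tau_q$, and $Q^q_{u+t}$ is the content at time $t$ of the shifted queue started from $Q^q_u$. Lemma~\ref{l:dichotomy} therefore gives, for fixed $q$ and $u$, almost surely:
\begin{equation}\label{eq:couple}
Q^q_{u+t}\ \text{ and }\ Q^0_t\circ\theta_u\ \text{ agree for all large $t$, or both tend to }\infty .
\end{equation}

\begin{theorem}\label{th:limit}
Let $q,x\ge0$ and $\al\in\fB$, and put $\bpi=\al\Pi$.
\begin{enumerate}[(a)]
\item $\PP_\al(Q^q_t>x)\to\bpi\Lambda e^{Kx}B\one$ as $t\to\infty$.
\item $\EE_\al[\bA_t;Q_t^q>x]\to\bpi\Lambda e^{Kx}B$ in Ces\`aro mean. Ordinary convergence holds if $\al e^{Tt}$ converges, and in particular for every reduced process.
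\item Put $\bl=-\bpi NW$. Then $\bl U=\bm0$. The limiting vector measure in (b) has density $\bl D^{-+}e^{Kx}B$ on $(0,\infty)$, and its atom $\bp=\bpi-\bpi\Lambda B$ at $0$ is given by
\[
\bp_+=\bm0,\qquad\bp_-=\bl|N_-|^{-1},\qquad\bp_0=\bp_-T_{-0}(-T_{00})^{-1}.
\]
\item The mass at infinity is $\lim_{x\to\infty}\bpi\Lambda e^{Kx}B\one=\sum_{i:\mu_i\ge0}\al\bh_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a), (b) Define uniformly bounded matrices $G_t$ by $\al G_t=\EE_\al[\bA_t;Q_t^0>x]$. Then
\[
\EE_\al[\bA_{u+t};Q_t^0\circ\theta_u>x]=\al e^{Tu}G_t .
\]
Since $Q^0_{u+t}\ge Q_t^0\circ\theta_u$ and $\bpi e^{Tu}=\bpi$, we have $\bpi G_{u+t}-\bpi G_t\in\cC$. The function $\bpi G_t\one$ is thus nondecreasing and bounded, and $\bpi G_t$ converges by \eqref{eq:cone}. Its limit equals its Abel limit, which by Proposition~\ref{p:transient} is
\[
\lim_{s\downarrow0}s\bpi(sI-T)^{-1}\Lambda e^{K(s)x}B(s)=\bpi\Lambda e^{Kx}B=:L .
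\]

Let $f(t)=\EE_\al[\bA_t;Q_t^q>x]$. By \eqref{eq:couple}, for each fixed $u$,
\begin{equation}\label{eq:key}
f(u+t)=L+(\al e^{Tu}-\bpi)G_t+o(1)\qquad(t\to\infty).
\end{equation}
If $\al e^{Tu}$ converges, its limit is $\bpi$, and letting $u\to\infty$ gives $f(t)\to L$. This applies to reduced processes by Theorem~\ref{th:classes}(b).

In general the vectors $G_t\one$ lie in a bounded subset of $\cV$. So $(\al e^{Tu}-\bpi)G_t\one\to0$ as $u\to\infty$, uniformly in $t$, which proves (a). For the Ces\`aro limit, average \eqref{eq:key} over $u\in[0,w]$ to get
\[
\limsup_{t\to\infty}\Big|\frac1w\int_0^wf(u+t)\,\dd u-L\Big|\le c\,\Big|\frac1w\int_0^w\al e^{Tu}\,\dd u-\bpi\Big| .
\]
The Ces\`aro means up to time $t$ of $f$ and of this moving average differ by $O(w/t)$. Let $t\to\infty$ and then $w\to\infty$.

(c) By \eqref{eq:WU}, $\bl U=\bpi TW=\bm0$. The equation $\bpi T=\bm0$ gives
\[
\bpi_0=(\bpi_+T_{+0}+\bpi_-T_{-0})(-T_{00})^{-1},\qquad\bpi\Lambda C^++\bpi_-|N_-|D^{-+}=\bm0 .
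\]
Since $\bl=\bpi_-|N_-|-\bpi\Lambda\Psi$, the first identity yields the stated form of $\bp$. The second yields $\bpi\Lambda K=-\bl D^{-+}$, and hence the density.

(d) By Theorem~\ref{th:classes}(b), $\bpi G_t\one=\sum_i(\al\bh_i)\bpi_iG_t\one$, so we may take $\al=\bpi=\bpi_i$. If $\mu_i>0$, then $Q_t^0\ge R_t\to\infty$.

If $\mu_i<0$, extend the stationary regime process to negative times, with $R_{-w}=-\int_{-w}^0\nu_{J_u}\dd u$. Then $Q_t^0$ has the law of $\max_{0\le w\le t}(-R_{-w})$. This increases to a finite limit, because $-R_{-w}/w\to\mu_i$.

If $\mu_i=0$, Lemma~\ref{l:dichotomy} gives
\[
\bl\one=-\EE_{\bpi_i}[\nu_{J_0};\tau_0<\infty]=-\mu_i=0 .
\]
But $\bp=\lim_t\EE_{\bpi_i}[\bA_t;Q_t^0=0]$ lies in $\cC$, and $\bl\one=\sum_{j\in\cJ_-}|\nu_j|\,\bp I_j\one$. By \eqref{eq:cone}, $\bl=\bm0$. Both the atom and the density in (c) vanish, so all the mass is at infinity.
\end{proof}

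\begin{remark}
Suppose the nonzero rates are $\pm1$, all drifts are negative, and $0$ is a simple eigenvalue of $U$ with normalised left eigenvector $\bv_0$. Then $\bl=c_-\bv_0$ with $c_-=\bl\one=-\bpi N\one$, and (c) gives the densities of \cite[Theorems~4.11 and~5.6]{BNNP}. When zero rates are present, the normalising constant displayed in the arXiv version of the latter theorem omits the mass $\bp_0\one$.
\end{remark}

\subsection{Stability and the rate of convergence}

For real $z$, let $\kappa(z)$ be the largest real part of an eigenvalue of $T+zN$. By Lemma~\ref{l:linear} and \eqref{eq:cone},
\begin{equation}\label{eq:kappa}
c^{-1}\,\EE e^{zR_t}\le\|e^{(T+zN)t}\|\le c\,\EE e^{zR_t},\qquad\text{so}\quad\kappa(z)=\lim_{t\to\infty}\tfrac1t\log\EE e^{zR_t}.
\end{equation}
For $z>0$ we have $\PP(\tau_1>t)\le\PP(R_t\ge-1)\le e^z\,\EE e^{zR_t}$. Hence
\begin{equation}\label{eq:chernoff}
\beta\ge-\inf_{z>0}\kappa(z).
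\end{equation}

\begin{theorem}\label{th:stable}
The following are equivalent, and we call the queue \emph{stable} if they hold.
\begin{enumerate}[(i)]
\item $\mu_i<0$ for every $i$.
\item From every initial state, the laws of $Q^q_t$, $t\ge0$, are tight.
\item $\EE_\al\tau_1<\infty$ for every $\al\in\fZ$.
\item $\kappa(z)<0$ for some $z>0$.
\item $K$ is Hurwitz.
\end{enumerate}
In that case $\Psi$ is the only solution of the Riccati equation in \eqref{eq:riccati} for which $C^++\Psi D^{-+}$ is Hurwitz.
\end{theorem}

\begin{proof}
Theorem~\ref{th:limit} gives (i)$\Leftrightarrow$(ii) and (v)$\Rightarrow$(ii), and \eqref{eq:chernoff} gives (iv)$\Rightarrow$(iii).

(iii)$\Rightarrow$(i). The law $\PP$ is a finite mixture of laws $\PP_\al$ with $\al\in\fZ$, so $\sup_\al\EE_\al\tau_1\le c\,\EE\tau_1<\infty$. The strong Markov property gives $\EE\tau_n\le cn$. On $\Omega_i$ we have $-n/\tau_n=R_{\tau_n}/\tau_n\to\mu_i$. If $\mu_i\ge0$, then $\tau_n/n\to\infty$ there, contradicting Fatou's lemma.

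(i)$\Rightarrow$(iv). Uniformly in $\al\in\fB$, $\EE_\al R_t/t\to\al\Pi N\one\le\max_i\mu_i<0$. Choose $t_0$ with $\EE_\al R_{t_0}\le-1$ for all $\al$. Since $R_{t_0}$ is bounded, $\sup_\al\EE_\al e^{zR_{t_0}}\le1-z/2$ for small $z>0$. By the Markov property, $\EE e^{zR_{nt_0}}\le(1-z/2)^n$. Now use \eqref{eq:kappa}.

(iv)$\Rightarrow$(v). If $\operatorname{Re}w=z$, then $\|e^{(T+wN)t}\|\le c\,\EE e^{zR_t}$, so $T+wN$ is Hurwitz. Hence $T-sI+wN$ is nonsingular for all $s\ge0$. By \eqref{eq:similar}, no $K(s)$ has an eigenvalue with real part $-z$. As $s\to\infty$, $K(s)=-sN_+^{-1}+O(1)$, so its eigenvalues eventually have real part below $-z$. By continuity the same holds at $s=0$.

For the last claim, note that \eqref{eq:similar} holds for any solution of the Riccati equation. By (v), the number of eigenvalues of $H$ in the open right half-plane equals the order of $K$. If $C^++XD^{-+}$ is Hurwitz for a solution $X$, then $\binom XI$ must span the invariant subspace of the remaining eigenvalues. This determines $X$.
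\end{proof}

Let $\delta>0$ be the distance from the imaginary axis to the nonzero eigenvalues of $T$ on $\cV$. Let $\mathsf L_t^{q,\al}$ be the joint law under $\PP_\al$ of $Q_t^q$ and the future regime path $\{J_{t+u}\}_{u\ge0}$. Call a reduced process \emph{irreducible} if $r=1$ and $\bpi_1$ is interior to $\cC$. For a Markov jump process this is irreducibility in the usual sense.

\begin{theorem}\label{th:rate}
Let the queue be stable, and put $\gamma=\min\{\delta,\beta\}>0$. There are probability measures $\mathsf L_1,\dots,\mathsf L_r$ such that, for every $q_0>0$,
\[
d(t):=\sup_{q\le q_0,\ \al\in\fB}\Big\|\mathsf L^{q,\al}_t-\sum_i(\al\bh_i)\mathsf L_i\Big\|_{\TV}
\quad\text{satisfies}\quad\limsup_{t\to\infty}\frac1t\log d(t)=-\gamma .
\]
If the process is reduced and irreducible, then $\beta=-\inf_{z>0}\kappa(z)$.
\end{theorem}

\begin{proof}
\textbf{Upper bound.} Fix $0<b<\gamma$. For measurable $f$ with $|f|\le1$, define $\bg_t\in\cV$ by $\al\bg_t=\EE_\al f(Q_t^0,\theta_t)$. None of the constants below depends on $f$. For $u\le1$ we have $Q^0_{u+t}=Q_t^0\circ\theta_u$ unless $\tau_{\bar\nu}\circ\theta_u>t$. As $b<\beta$, this gives
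\begin{equation}\label{eq:increment}
|\bg_{u+t}-e^{Tu}\bg_t|\le ce^{-bt}\qquad(0\le u\le1).
\end{equation}
Multiplying by $\Pi$ shows that $\Pi\bg_t=\bg_\infty+O(e^{-bt})$ for some $\bg_\infty=\Pi\bg_\infty\in\cV$. With $n=\lfloor t\rfloor$,
\[
\bg_t=e^{Tn}\bg_{t-n}+\sum_{k=0}^{n-1}e^{Tk}\big(\bg_{t-k}-e^T\bg_{t-k-1}\big).
\]
As $b<\delta$, the norm of $(I-\Pi)e^{Tk}$ on $\cV$ is at most $ce^{-bk}$. So \eqref{eq:increment} gives $|(I-\Pi)\bg_t|\le c(1+t)e^{-bt}$.

Hence $\mathsf L^{0,\al}_t$ is Cauchy in total variation, and is within $c(1+t)e^{-bt}$ of its limit. The limit integrates $f$ to $\al\bg_\infty=\sum_i(\al\bh_i)\bpi_i\bg_\infty$, so it has the stated form. Starting from $q\le q_0$ adds an error of at most $2\PP_\al(\tau_{q_0}>t)\le ce^{-bt}$. Let $b\uparrow\gamma$.

\textbf{Lower bound.} The path marginal of $\mathsf L_t^{q,\al}$ is $\PP_{\al e^{Tt}}$, and that of the limit is $\PP_{\al\Pi}$. Let $\bg$ be a complex eigenvector of $T$ on $\cV$ whose eigenvalue has real part $-\delta$. Then $|\al(e^{Tt}-\Pi)\bg|=e^{-\delta t}|\al\bg|$, so Lemma~\ref{l:V} gives $d(t)\ge c^{-1}e^{-\delta t}$.

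Next, $Q_t^{q_0}-Q_t^0=(q_0+\min_{u\le t}R_u)^+$, and both contents lie in $[0,q_0+\bar\nu t]$. They have the same limit law, so
\[
\tfrac{q_0}2\,\PP(\tau_{q_0/2}>t)\le\EE[Q_t^{q_0}-Q_t^0]\le2(q_0+\bar\nu t)\,d(t).
\]
By the definition of $\beta$, $\limsup t^{-1}\log\PP(\tau_{q_0/2}>t)=-\beta$. This proves the first claim.

\textbf{Irreducible case.} Fix $s\in(-\beta,0)$. By \eqref{eq:U}, the matrices $e^{U(s)x}$ preserve the cone $\cC_-=\{\by_-:\by\in\cC\}$. So does the resolvent $(wI-U(s))^{-1}$ for large $w$. By the Perron--Frobenius theorem for cones \cite[Chapter~1]{BP}, the spectral radius of this resolvent is an eigenvalue, with a right eigenvector $\bv$ that is nonnegative on $\cC_-$. Thus $U(s)\bv=z\bv$ for a real $z$.

The vector $\bh=W(s)\bv$ is nonzero and nonnegative on $\cC$, so $\bpi_1\bh>0$. By \eqref{eq:WU}, $(T+zN)\bh=s\bh$. Therefore
\[
e^{st}\al\bh=\EE_\al[e^{zR_t}\bA_t\bh]\ge e^{-|z|\bar\nu t}\,\al e^{Tt}\bh .
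\]
Since $\al e^{Tt}\bh\to\bpi_1\bh$ uniformly in $\al$, one large $t$ shows that $\inf_{\al\in\fB}\al\bh>0$. The equality above and \eqref{eq:kappa} then give $\kappa(z)=s$. By Jensen's inequality $z\mu_1\le\kappa(z)<0$, so $z>0$. Letting $s\downarrow-\beta$ gives the reverse of \eqref{eq:chernoff}.
\end{proof}

For a reducible process, $\gamma$ is still the exact rate, but the only explicit information we give on $\beta$ is the bound \eqref{eq:chernoff}.

\subsection{Joint law of the queue and the orbit}

\begin{theorem}\label{th:joint}
Let the process be reduced. There are mutually singular probability measures $\Xi_1,\dots,\Xi_r$ on $[0,\infty]\times\fZ$ with the following properties.
\begin{enumerate}[(a)]
\item For all $q$ and $\al$, the law of $(Q^q_t,\bA_t)$ under $\PP_\al$ converges weakly to $\sum_i(\al\bh_i)\Xi_i$.
\item The stationary distributions of the Markov process $(Q_t,\bA_t)$ on $[0,\infty)\times\fZ$ are exactly the convex combinations of those $\Xi_i$ with $\mu_i<0$. In particular, one exists if and only if some drift is negative, and it is unique if and only if exactly one drift is negative.
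\item If the queue is stable, the convergence in (a) is exponentially fast in the bounded Lipschitz metric, uniformly for $\al\in\fB$ and bounded $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $f$ be continuous on the compact space $[0,\infty]\times\fZ$ and Lipschitz in its second variable. Such functions are dense in the continuous ones. Put $\bpi=\al\Pi$ and fix $u,v>0$. We apply in turn Lemma~\ref{l:forget}, the coupling \eqref{eq:couple}, and $\PP_\al\circ\theta_u^{-1}=\PP_{\al e^{Tu}}$. This gives
\[
\limsup_{t\to\infty}\Big|\EE_\al f(Q^q_{u+t},\bA_{u+t})-\EE_\bpi f(Q^0_t,\bA_v^\brho\circ\theta_{t-v})\Big|\le ce^{-\varepsilon v}+c|\al e^{Tu}-\bpi| .
\]
In the two-sided extension of the stationary law $\PP_\bpi$, the second expectation is that of
\[
f\Big(\max_{0\le w\le t}(-R_{-w}),\ \bA^\brho_v\circ\theta_{-v}\Big).
\]
It converges as $t\to\infty$, because the maximum is monotone in $t$. Letting $u,v\to\infty$, we see that $\EE_\al f(Q_t^q,\bA_t)$ converges. Its limit depends only on $\bpi=\sum_i(\al\bh_i)\bpi_i$, and does so linearly.

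Let $\Xi_i$ be the limit law for $\al=\bpi_i$. Then $\int\ba\bh_l\,\dd\Xi_i=\lim_t\bpi_ie^{Tt}\bh_l=\delta_{il}$. The functions $\ba\bh_l$ are nonnegative and sum to one. So the $\Xi_i$ are carried by the disjoint sets $\{\ba\bh_i=1\}$.

(b) By Theorem~\ref{th:limit}(d), $\Xi_i$ is carried by $[0,\infty)\times\fZ$ if $\mu_i<0$, and by $\{\infty\}\times\fZ$ otherwise. For bounded continuous $f$, \eqref{eq:density} gives
\[
\EE_{\ba}f(Q^q_t,\bA_t)=\int f(Q_t^q,\bA^{\ba}_t)\,\ba M_t\one\,\dd\lambda_t .
\]
This is continuous in $(q,\ba)$ by dominated convergence. Weak limits of the laws of the process are therefore stationary, and so is each $\Xi_i$ with $\mu_i<0$. Conversely, if $\Xi$ is stationary, integrating (a) against $\Xi$ gives $\Xi=\sum_i\big(\int\ba\bh_i\,\dd\Xi\big)\Xi_i$. Terms with $\mu_i\ge0$ cannot occur, as $\Xi$ has no mass at infinity.

(c) Let $f$ be $1$-Lipschitz with $|f|\le1$, and let $t'\ge t$ and $v=t/2$. By Lemma~\ref{l:forget}, $\EE_\al f(Q^q_{t'},\bA_{t'})$ is within $ce^{-\varepsilon v}$ of $\EE_\al f(Q^q_{t'},\bA_v^\brho\circ\theta_{t'-v})$. The latter is the integral against $\mathsf L^{q,\al}_{t'-v}$ of a function that is bounded by one and does not depend on $t'$. By Theorem~\ref{th:rate}, for $0<b<\gamma$ it is within $ce^{-bv}$ of its limit as $t'\to\infty$. Compare $t'=t$ with $t'\to\infty$.
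\end{proof}

We do not claim that the exponent obtained in (c) is optimal.

\section{Two examples}\label{sec:examples}

The first example shows that, without reduction, the averaging in Theorem~\ref{th:limit}(b) is needed and Theorem~\ref{th:joint} fails. This happens even under both hypotheses of \cite{BNNP}.

\begin{Example}[A hidden rotation]
Take two regimes with rates $1$ and $-1$, each with three coordinates and with the disc $\{\ba:\ba\one=1,\ |\ba|\le1\}$ as state space, the norm being Euclidean. Let
\[
T=\begin{pmatrix}S-2I&2I\\I&S-I\end{pmatrix},\qquad S=\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}.
\]
The matrices $e^{St}$ are rotations that fix $\one$, so Condition~\ref{c:valid} holds. The regime process is a two-state Markov jump process, and the queue is a classical stable one with drift $-1/3$.

The eigenvalues of $S$ are $0$ and $\pm\ii\sqrt3$. Starting from the negative regime, $e^{Ux}=\EE e^{S\tau_x}$. The law of $\tau_x$ has an absolutely continuous component for $x>0$, so $|\EE e^{\pm\ii\sqrt3\tau_x}|<1$. Thus $0$ is a simple eigenvalue of $U$, and the other two have negative real part.

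However, if the nonzero block of $\bA_0$ is $\ba$, then that of $\bA_t$ is $\ba e^{St}$. Unless $\ba$ is the centre of the disc, neither $\EE[\bA_t;Q_t>x]$ nor the law of $\bA_t$ converges.
\end{Example}

The second example shows that total variation cannot be used in Theorem~\ref{th:joint}. The same obstruction is known for quantum trajectories \cite{BFPP}.

\begin{Example}[A singular orbit]
Take three regimes indexed modulo $3$, with rates $1,-1,-1$. Each has two coordinates and the probability vectors as state space. Let the blocks of $T$ be
\[
T_{jj}=-I,\qquad T_{j,j+1}=\frac16\begin{pmatrix}3&1\\1&1\end{pmatrix},\qquad T_{j,j-1}=\frac16\begin{pmatrix}1&1\\1&3\end{pmatrix}.
\]
Then $T$ is an irreducible intensity matrix with uniform stationary vector, so $r=1$ and $\mu_1=-1/3$. The process is reduced, since $T_{j,j+1}\one$ is not proportional to $\one$.

The orbit is constant between jumps. Its nonzero block, viewed as a point of the projective line, stays in one equivalence class for the countable group generated by the two invertible jump matrices. These classes are countable and disjoint, and $\Xi_1$ gives positive mass to at most countably many of them. So, for all but countably many initial points, the law of $(Q_t,\bA_t)$ is singular with respect to $\Xi_1$ at every time $t$. Yet it converges to $\Xi_1$ exponentially fast in the bounded Lipschitz metric.
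\end{Example}

\end{document}
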